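\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref, mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[Morphisms with connected fibers]{Morphisms with connected fibers from affine spaces onto subelliptic varieties}
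\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We prove that every simply connected smooth subelliptic variety of dimension $n$ is the image of a morphism from $\bA^{n+1}$ each of whose fibers is connected and contains a point where the morphism is smooth.
    Without simple connectedness, every fiber can be made to have as many connected components as the fundamental group has elements.
    This strengthens a theorem of Kusakabe, and the dimension $n+1$ is optimal for every target other than $\bA^n$.
    For locally flexible varieties and their iterated blowups, we make the morphism smooth everywhere.
    As an application, such a variety is the leaf space of a nowhere vanishing polynomial vector field if and only if it is simply connected.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Gromov's ellipticity conditions \cite{Gromov} require a variety to receive many morphisms from affine spaces, depending algebraically on a base point.
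They are formulated in terms of sprays.

\begin{definition}
    A \emph{spray} on a smooth variety\footnote{Varieties are irreducible and defined over $\bC$. Irreducible sets and connected sets are nonempty by convention.} $Y$ is a triple $(E,p,s)$ consisting of a vector bundle $p:E\to Y$ and a morphism $s:E\to Y$ which agrees with $p$ on the zero section.
    The variety $Y$ is \emph{subelliptic} if it has finitely many sprays $(E_j,p_j,s_j)$ such that the subspaces $ds_j(T_{0_y}p_j^{-1}(y))$ span $T_yY$ for every $y\in Y$.
    It is \emph{elliptic} if one spray suffices, and this spray is then called \emph{dominating}.
\end{definition}

Many examples come from $\bG_a$-actions.
A smooth variety is \emph{flexible} if the velocity vectors of its $\bG_a$-actions span all its tangent spaces, and \emph{locally flexible} if it has an open cover by flexible quasi-affine varieties.
Locally flexible varieties are subelliptic.
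Among them are the varieties covered by affine spaces, the smooth toric varieties without torus factors and the homogeneous spaces of semisimple groups (see \cite[\S2]{KusakabeSurj}).

For a morphism $f$, let $\Sing(f)$ denote the set of points where $f$ is not smooth.
Kusakabe \cite[Theorem 1.2]{KusakabeSurj} proved that a smooth subelliptic variety $Y$ of dimension $n$ admits a morphism $f:\bA^{n+1}\to Y$ with $f(\bA^{n+1}\setminus\Sing(f))=Y$.
For proper $Y$, Forstneri\v{c} \cite{Forstneric} had obtained such a morphism from $\bA^n$.
Further surjections from affine spaces were constructed in \cite{Arzhantsev,AKaZ,Barth,BarthTruong}.

These results say that the fibers are nonempty.
We ask whether they can also be made connected.
Since $f$ is not proper, it is not enough to control the general fiber: the polynomial $x(xy-1)$ has irreducible general fiber and disconnected zero fiber.
There is also a topological obstruction.
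The fundamental group $\pi_1(Y)$ is finite \cite{KusakabePi}, and a dominant morphism $\bA^N\to Y$ lifts to the universal cover, so its general fiber has at least $|\pi_1(Y)|$ connected components.
Our main result shows that this bound can be attained by all fibers at once.

\begin{theorem}
    \label{theorem:connected}
    Let $Y$ be a smooth subelliptic variety.
    Then there exists a morphism $f:\bA^{\dim Y+1}\to Y$ such that every fiber of $f$ has exactly $|\pi_1(Y)|$ connected components, none of which is contained in $\Sing(f)$.
\end{theorem}

Thus the conclusion of Kusakabe's theorem is strengthened with no change in the hypothesis or in the dimension of the source.
For the stronger conclusion, this dimension is optimal for \emph{every} $Y$ which is not an affine space.
Indeed, suppose that $f:\bA^{\dim Y}\to Y$ has the stated property.
Then each connected component of a fiber is a single point at which $f$ is \'etale.
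All fibers have the same cardinality, so $f$ is a finite covering.
Its degree divides the Euler characteristic of an affine space, and hence $f$ is an isomorphism.

\begin{corollary}
    \label{corollary:simply-connected}
    For a smooth subelliptic variety $Y$, the following are equivalent:
    \begin{enumerate}
        \item $Y$ is simply connected.
        \item There is a surjective morphism $\bA^{\dim Y+1}\to Y$ with connected fibers.
    \end{enumerate}
\end{corollary}

These conditions hold whenever $Y$ is proper, because smooth proper unirational varieties are simply connected \cite{Serre}.
In particular, they hold for all smooth proper rational varieties, which are elliptic by the work of Banecki \cite{Banecki} and Kaliman \cite{Kaliman}.

Our second result removes the singular locus for a large class of varieties.
The closest earlier result we know of is again due to Kusakabe \cite{KusakabeThom}, who constructed surjective \emph{holomorphic} submersions from affine spaces onto \emph{proper} locally flexible varieties.
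We obtain algebraic submersions, without assuming properness and with the same control of the fibers as above.

\begin{theorem}
    \label{theorem:smooth}
    Let $Y$ be obtained from a smooth locally flexible variety by finitely many blowups along smooth centers and removals of closed subsets of codimension at least two.
    Then there exists a smooth surjective morphism $f:\bA^{\dim Y+1}\to Y$ such that every fiber of $f$ has exactly $|\pi_1(Y)|$ connected components.
\end{theorem}

The kernel of $df$ is a line bundle on an affine space and is therefore spanned by a single vector field.
This gives the following description.

\begin{corollary}
    A variety $Y$ as in Theorem \ref{theorem:smooth} is simply connected if and only if there is a surjective morphism $\bA^{\dim Y+1}\to Y$ whose fibers are exactly the leaves of a nowhere vanishing polynomial vector field.
\end{corollary}

The image of a dominant polynomial map cannot omit a hypersurface.
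Hence we also obtain a refinement of the characterization of open images in \cite{Arzhantsev,KusakabeSurj}.

\begin{corollary}
    A Zariski open subset $U\subset\bA^n$ admits a smooth surjective morphism $\bA^{n+1}\to U$ with connected fibers if and only if $\bA^n\setminus U$ has codimension at least two.
\end{corollary}

We do not know whether Theorem \ref{theorem:smooth} holds for all smooth subelliptic varieties (Remark \ref{remark:open}).
We prove Theorem \ref{theorem:smooth} first, since it is used in the proof of Theorem \ref{theorem:connected}.

\section{Sprays and integral fibrations}
\label{section:sprays}

We begin with the known results that will be needed.
We write $V^{(l)}\subset V^l$ for the set of $l$-tuples of pairwise distinct points of a variety $V$.

\begin{theorem}[{\cite[Theorem 0.1]{KZ}, \cite{KusakabePi}}]
    \label{theorem:elliptic}
    A smooth subelliptic variety is elliptic.
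    Its fundamental group is finite, and its universal cover is a smooth subelliptic variety.
\end{theorem}

\begin{theorem}[{\cite{AFKKZ,FKZ}}]
    \label{theorem:flexible}
    Let $V$ be a smooth flexible quasi-affine variety with $\dim V\geq2$, and let $G$ be the group generated by the $\bG_a$-actions on $V$.
    \begin{enumerate}[leftmargin=*]
        \item If $Z\subset V$ is closed of codimension at least two, then $V\setminus Z$ is flexible.
        \item $G$ acts transitively on $V^{(l)}$ for every $l$.
        \item For locally closed subsets $Z_1,Z_2\subset V^{(l)}$, there is $\alpha\in G$ such that $\dim(\alpha(Z_1)\cap Z_2)\leq\dim Z_1+\dim Z_2-l\dim V$.
    \end{enumerate}
\end{theorem}

Here (3) is the transversality theorem \cite[Theorem 1.15]{AFKKZ} applied to the action in (2).
We also need Gromov's extension lemma in the following form.

\begin{lemma}[{\cite[3.5.B]{Gromov}, \cite[Proof of Lemma 1.3]{KZ}}]
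    \label{lemma:extension}
    Let $U$ be a nonempty affine open subset of a smooth variety $Y$, let $D$ be the reduced divisor $Y\setminus U$, and let $s_0:U\times\bA^r\to U$ be a spray on the trivial bundle.
    For $k\gg0$, it extends to a spray $(E,p,s)$ on $Y$ with $E=\cO_Y(-kD)^{\oplus r}$ such that $s=p$ and $ds=dp$ at all points of $p^{-1}(D)$.
\end{lemma}

The cited proof gives the extension.
The last property is obtained by increasing $k$ by two, which multiplies the fiber coordinates by the square of a local equation of $D$.

For a morphism $h:X\to Y$ and a spray $(E,p,s)$ on $Y$, we denote by $h^*s$ the composition $h^*E\to E\xrightarrow{s}Y$.
Our first lemma deals with the general fiber.
The idea of enlarging a family until its Stein factorization stabilizes is familiar from the theory of rationally connected varieties (cf. \cite{Kollar}).

\begin{lemma}
    \label{lemma:general-fiber}
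    Let $Y$ be a simply connected smooth subelliptic variety.
    Then there is a morphism $h:\bA^N\to Y$ with irreducible general fiber such that $h(\bA^N\setminus\Sing(h))=Y$.
\end{lemma}

\begin{proof}
    By Kusakabe's theorem, there are morphisms $h:\bA^N\to Y$ with $h(\bA^N\setminus\Sing(h))=Y$.
    For such an $h$, let $\nu:Y_h\to Y$ be the normalization of $Y$ in the algebraic closure of $\bC(Y)$ in $\bC(\bA^N)$.
    Then $h=\nu\circ\tilde h$, where $\tilde h:\bA^N\to Y_h$ has irreducible general fiber.
    Choose $N$ and $h$ so that $\deg\nu$ is minimal.
    It suffices to show that the finite morphism $\nu$ is \'etale.

    Take a dominating spray $(E,p,s)$ on $Y$.
    By the Quillen--Suslin theorem, $h^*E$ is an affine space.
    The morphism $h'=h^*s$ restricts to $h$ on the zero section, so it also maps its smooth locus onto $Y$.
    The restriction of $\tilde h':h^*E\to Y_{h'}$ to the zero section lifts $h$, and thus induces an inclusion $\bC(Y_{h'})\subset\bC(Y_h)$ over $\bC(Y)$.
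    By minimality, this identifies $Y_{h'}$ with $Y_h$ in such a way that $\tilde h'$ extends $\tilde h$.

    The morphism $h^*E\to\nu^*E$ has irreducible general fiber.
    On such a fiber $h'$ is constant, and hence so is $\tilde h'$.
    Therefore $\tilde h'$ descends to a rational map $\tilde s:\nu^*E\dashrightarrow Y_h$ with $\nu\circ\tilde s=\nu^*s$.
    It is a morphism because $\nu^*E$ is normal and $\nu$ is finite.
    The equality $\tilde s(0_z)=z$ holds for $z\in\tilde h(\bA^N)$, and by density for all $z\in Y_h$.

    Fix $z\in Y_h$.
    The restriction of $s$ to $E_{\nu(z)}=(\nu^*E)_z$ is submersive at the origin, so it has a local holomorphic section through the origin.
    Composing with $\tilde s$, we get a local holomorphic section of $\nu$ through $z$.
    Since the normal variety $Y_h$ is analytically irreducible at $z$, the map $\nu$ is locally biholomorphic there.
\end{proof}

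\begin{definition}
    A morphism $H:X\to Y$ of smooth varieties is an \emph{integral fibration} if every fiber is irreducible of dimension $\dim X-\dim Y$ and is not contained in $\Sing(H)$.
    A smooth variety $Y$ is of \emph{class $\sF$} if there is an integral fibration $\bA^M\to Y$ for some $M$.
\end{definition}

Equivalently, an integral fibration is a flat morphism all of whose fibers are reduced and irreducible.
Indeed, a morphism of smooth varieties with fibers of the expected dimension is flat, and its fibers are Cohen--Macaulay.
An integral fibration is open, so preimages of irreducible closed sets are irreducible and preimages of connected closed sets are connected.
It follows that integral fibrations are closed under composition.
By generic smoothness, $\Sing(H)$ lies over a proper closed subset of $Y$, and hence $\codim\Sing(H)\geq2$.

A \emph{cylinder} in $Y$ is an affine open subset $U\subset Y$ together with an isomorphism $U\cong V\times\bA^1$.
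The curves $\{v\}\times\bA^1$ are its \emph{rulings}.
We use cylinders to improve the special fibers step by step, in the spirit of \cite[Proposition 1.16]{AFKKZ}.

\begin{lemma}
    \label{lemma:cylinders}
    Let $Y$ be a smooth variety which admits a morphism $h:\bA^N\to Y$ with irreducible general fiber.
    Assume that for every nonempty closed subset $T\subsetneq Y$, some ruling of some cylinder meets $T$ without being contained in $T$.
    Then $Y$ is of class $\sF$.
\end{lemma}

\begin{proof}
    Given $T$, choose a cylinder $U$ as in the assumption, and let $\ell_y$ be the ruling through $y\in U$.
    Then
    \[
        T'=T\setminus\{y\in U:\ell_y\not\subset T\}
    \]
    is a proper closed subset of $T$.
    Extend the translations along the rulings to a spray $(E,p,s)$ of rank one by Lemma \ref{lemma:extension}, and set $h'=h^*s:h^*E\cong\bA^N\times\bA^1\to Y$.
    The fibers of $h'$ are as follows.
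    \begin{enumerate}[(a)]
        \item If $y\in U$, then $h'^{-1}(y)\cong h^{-1}(\ell_y)$ as schemes.
        \item If $y\notin U$, then $h'^{-1}(y)=h^{-1}(y)\times\bA^1$ as sets, and $h'$ is smooth at a point $(x,t)$ of this fiber if and only if $h$ is smooth at $x$.
    \end{enumerate}
    Let $Y_0\subset Y$ be a dense open set over which $h$ is smooth with irreducible fibers.
    For general $y$, the dense open set $h^{-1}(Y_0)\times\bA^1$ meets $h'^{-1}(y)$ in a dense subset, which is isomorphic to $h^{-1}(\ell_y\cap Y_0)$.
    Thus $h'$ again has irreducible general fiber.

    We first make $h$ flat.
    Call $\dim h^{-1}(y)-(N-\dim Y)$ the excess of $h$ at $y$.
    Suppose that its maximum $e$ is positive, and let $T$ be the closure of the set where it is attained.
    By (a) and (b), the excess of $h'$ is at most $e$ everywhere and is less than $e$ outside $T'$.
    Hence replacing $h$ by $h'$ either decreases $e$ or shrinks $T$.
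    After finitely many steps we reach $e=0$, so that $h$ is flat.

    Now let $T$ be the closure of the set of points whose fibers are not reduced and irreducible.
    It is a proper subset of $Y$.
    If it is nonempty, form $h'$ as above.
    Then $h'$ is flat by (a) and (b).
    If $\ell_y\not\subset T$, the scheme $h^{-1}(\ell_y)$ is flat over $\ell_y$ with reduced and irreducible general fiber, so it is itself reduced and irreducible.
    Together with (b), this shows that all fibers of $h'$ over $Y\setminus T'$ are reduced and irreducible.
    After finitely many steps $T$ becomes empty.
\end{proof}

The cylinders in part (3) below are of the kind used by L\'arusson and Truong \cite{LT}.

\begin{corollary}
    \label{corollary:examples}
    The following varieties are of class $\sF$:
    \begin{enumerate}[leftmargin=*]
        \item a simply connected smooth locally flexible variety;
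        \item the complement of a closed subset of codimension at least two in a variety of class $\sF$;
        \item the blowup of $\bA^M$ along a smooth closed subvariety of codimension at least two.
    \end{enumerate}
\end{corollary}

\begin{proof}
    (1) By Lemma \ref{lemma:general-fiber}, we only have to check the assumption on rulings in Lemma \ref{lemma:cylinders}.
    Take a flexible quasi-affine open set $V$ which meets $T$.
    If $\dim V=1$, then $V\cong\bA^1$ is the required ruling.
    If $\dim V\geq2$, any nontrivial $\bG_a$-action yields a cylinder in $V$.
    By Theorem \ref{theorem:flexible} (2), we can move it so that a ruling passes through a point of $T$ and a point outside $T$.

    (2) Let $H:\bA^M\to Y$ be an integral fibration and $Z\subset Y$ be closed of codimension at least two.
    Then $H^{-1}(Z)$ has codimension at least two, so $\bA^M\setminus H^{-1}(Z)$ is flexible and simply connected.
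    Apply (1) and compose with $H$.

    (3) Let $Z$ be the center, $d=\dim Z$, and let $F$ be the exceptional divisor.
    The open set $\bA^M\setminus Z$ is flexible and simply connected.
    As in (1), it provides the morphism $h$ required in Lemma \ref{lemma:cylinders}, and also the required ruling whenever $T\not\subset F$.
    It remains to find, through any point of $F$, a ruling which is not contained in $F$.

    Represent this point by $z\in Z$ and $v\in T_z\bA^M\setminus T_zZ$.
    Choose general linear coordinates $(x,u,w)\in\bA^d\times\bA^1\times\bA^{M-d-1}$ centered at $z$.
    Then $x:Z\to\bA^d$ is finite, and it is \'etale over $0$ by Bertini's theorem.
    Moreover, $u$ separates the points of $Z\cap\{x=0\}$, and $(x,u)$ is injective on $T_zZ+\bC v$.
    Hence, over an affine neighborhood $V$ of $0\in\bA^d$, the coordinate ring of $Z$ is $\cO(V)[u]/(g)$ for a monic polynomial $g$, and $dg(v)\neq0$.
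    Over $V$, the ideal of $Z$ is generated by $g$ and functions $w_i-\beta_i$ with $\beta_i\in\cO(V)[u]$.
    The chart of the blowup on which $g$ generates this ideal is $V\times\bA^1\times\bA^{M-d-1}$, with coordinates $x$, $u$ and $(w_i-\beta_i)/g$.
    It contains the given point, and its $u$-lines are not contained in $F=\{g=0\}$.
\end{proof}

When a variety contains an affine space as an open subset, we can remove divisors at infinity as well.

\begin{lemma}
    \label{lemma:boundary}
    Let $\overline X$ be of class $\sF$, and let $U\subset X\subset\overline X$ be open subsets with $U\cong\bA^N$.
    Then $X$ is of class $\sF$.
\end{lemma}

\begin{proof}
    Set $B=\overline X\setminus X$, and let $D$ be the union of the components of the divisor $\overline X\setminus U$ which are not contained in $B$.
    By Corollary \ref{corollary:examples} (2), we may remove $B\cap D$ from $\overline X$.
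    Then $B$ and $D$ are disjoint divisors, and $X=U\sqcup D$.

    Take an integral fibration $\psi:\bA^M\to\overline X$, and let $b,d$ be polynomials defining the divisors $\psi^*B,\psi^*D$.
    On $\{bd\neq0\}$, the morphism $\psi$ takes values in $U=\bA^N$, so $\psi=Q/(bd)^l$ for a vector $Q$ of polynomials and some $l\geq1$.
    By Lemma \ref{lemma:extension}, the addition $U\times\bA^N\to U$ extends to a spray $s:\cO_X(-kD)^{\oplus N}\to X$.
    Since $b$ and $d$ have no common zero, there are polynomials $\lambda,\mu$ with $\lambda b^l+\mu d^{k+l}=1$.
    Thus
    \[
        \psi=\frac{\lambda Q}{d^l}+d^k\frac{\mu Q}{b^l}.
    \]
    Define $\Psi:\bA^M\times\bA^N\to X$ by
    \[
        \Psi(w,t)=
        \begin{cases}
            \lambda Q/d^l+d^kt\in U & \text{if } d(w)\neq0,\\
            s\bigl(\psi(w),\,d^k(t-\mu Q/b^l)\bigr) & \text{if } b(w)\neq0,
        \end{cases}
    \]
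    where $d^k$ in the second line is regarded as a generator of $\psi^*\cO_X(-kD)$.
    The two expressions agree on the overlap, so $\Psi$ is a morphism.
    Over $U$, it is smooth with fibers isomorphic to $\{d\neq0\}\subset\bA^M$.
    Its fiber over $x\in D$ is $\psi^{-1}(x)\times\bA^N$, and along this fiber its differential is that of $(w,t)\mapsto\psi(w)$.
    Hence $\Psi$ is an integral fibration.
\end{proof}

\section{General morphisms to affine spaces}
\label{section:general}

To lower the dimension of the source, we precompose with a general morphism whose restriction to a subscheme is prescribed.

Let $X$ be a smooth affine variety of dimension $m\geq1$, let $A\subsetneq X$ be a possibly empty closed subscheme, and let $\varphi_0:A\to\bA^M$ be a morphism.
Extend $\varphi_0$ to $X$ in any way.
Choose a finite-dimensional subspace $L$ of the ideal of $A$ whose elements realize arbitrary $1$-jets at any $2m$ distinct points of $X\setminus A$.
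For example, take the span of the products of finitely many generators of this ideal with all polynomials of degree less than $4m$ in the coordinates of a closed embedding of $X$.
By a \emph{general extension} of $\varphi_0$ we mean a general member $\varphi$ of the affine space $P=\varphi_0+L^M$.

Let $J$ be the variety of $1$-jets of maps $X\setminus A\to\bA^M$.
For $l\leq2m$, the evaluation $P\times(X\setminus A)^{(l)}\to J^l$ is smooth.
Hence, for a constructible set $R\subset J^l$, a general extension satisfies
\begin{equation}
    \label{equation:jets}
    \dim\bigl\{(x_i)\in(X\setminus A)^{(l)}:(j^1_{x_i}\varphi)\in R\bigr\}\leq lm-\codim R.
\end{equation}

We also need a Bertini irreducibility theorem with a small exceptional locus.
The proof follows the random slicing method of Poonen and Slavov \cite{PS}, with a higher moment in place of the variance.
Here and below, we use the standard constructibility and spreading out results of \cite[\S\S8--9]{EGA}.

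\begin{lemma}
    \label{lemma:Bertini}
    Let $W\subset\bA^M$ be a closed subvariety with $e=m-\codim W\geq1$.
    Then the set of $\varphi\in P$ for which $\varphi^{-1}(W)\setminus A$ is not irreducible of dimension $e$ has codimension at least $m$ in $P$.
\end{lemma}

\begin{proof}
    Set $W_\varphi=\varphi^{-1}(W)\setminus A$.
    It is cut out of $(X\setminus A)\times W$ by $M$ equations, so all its components have dimension at least $e$.
    The exceptional set is constructible.
    Let $B$ be a locally closed subvariety contained in it.
    The geometric generic member of the family $\{W_\varphi\}_{\varphi\in B}$ is empty, or has a component of dimension greater than $e$, or has two components of dimension $e$.
    Choose a quasi-finite dominant morphism of varieties $B'\to B$ such that these components are defined over $\bC(B')$.
    After shrinking $B'$, the same alternative holds over all of $B'$, and the components form families with geometrically irreducible fibers.

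    Spread out these data over a finitely generated subring of $\bC$ and reduce modulo a general maximal ideal.
    This preserves the properties just listed, the dimensions and geometric irreducibility of $X$, $W$ and $B'$, and the interpolation property of $L$.
    Let $\bF_q$ run through the finite extensions of the residue field, and set $N(\varphi)=\#W_\varphi(\bF_q)$.
    By the Lang--Weil estimate \cite{LW}, there is $c>0$ such that, for large $q$, at least $cq^{\dim B}$ elements $\varphi\in P(\bF_q)$ satisfy
    \begin{equation}
        \label{equation:deviation}
        N(\varphi)=0\quad\text{or}\quad N(\varphi)\geq(2-o(1))q^e.
    \end{equation}

    Now choose $\varphi\in P(\bF_q)$ uniformly at random.
    Then $N=\sum_x\xi_x$, where $x$ runs through $(X\setminus A)(\bF_q)$ and $\xi_x$ is the indicator of the event $\varphi(x)\in W$.
    The values of $\varphi$ at any $2m$ distinct points are independent and uniformly distributed.
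    In particular, $\mu=\bE N=(1+o(1))q^e$.
    In the expansion of $\bE\bigl(\sum_x(\xi_x-\bE\xi_x)\bigr)^{2m}$, every term in which some index occurs exactly once vanishes.
    The other terms involve at most $m$ distinct indices, and $|\bE(\xi_x-\bE\xi_x)^i|\leq\bE\xi_x$ for $i\geq2$.
    Hence $\bE(N-\mu)^{2m}=O(\mu^m)$.
    By Markov's inequality, the probability that $|N-\mu|\geq\mu/2$ is $O(q^{-em})$.
    Comparing with \eqref{equation:deviation}, we get $\dim B\leq\dim P-em$.
\end{proof}

\begin{proposition}
    \label{proposition:slicing}
    Let $H:\bA^M\to Y$ be a morphism to a smooth variety of dimension $n=m-1$, and assume that $H\circ\varphi_0:A\to Y$ has finite fibers.
    Then a general extension $\varphi$ has the following properties for every irreducible component $W$ of every fiber of $H$:
    \begin{enumerate}[leftmargin=*]
        \item $\varphi^{-1}(W)$ is irreducible of dimension $m-\codim W$.
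        \item If $W\not\subset\Sing(H)$, then $\varphi^{-1}(W)\not\subset\Sing(H\circ\varphi)$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    The components $W$ form finitely many algebraic families whose parameter spaces are quasi-finite over $Y$, and thus have dimension at most $n<m$.
    Moreover $\codim W\leq n$.
    By Lemma \ref{lemma:Bertini}, for general $\varphi$ all the sets $\varphi^{-1}(W)\setminus A$ are irreducible of the expected dimension.
    Every component of $\varphi^{-1}(W)$ has positive dimension and is contracted by $H\circ\varphi$, so it cannot lie in $A$.
    This proves (1).

    If $W\not\subset\Sing(H)$, the jets with target in $W$ form an irreducible subvariety of $J$ of codimension $n$.
    Those whose composition with $H$ is not submersive form a proper closed subset $R_W$, so $\codim R_W\geq m$.
    The union $R\subset J^m$ of the sets $R_W^m$ over all such $W$ is constructible of codimension at least $m^2-n$.
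    By \eqref{equation:jets}, the corresponding set of $m$-tuples has dimension at most $n$ for general $\varphi$.
    If a curve $\varphi^{-1}(W)$ were contained in $\Sing(H\circ\varphi)$, this set would have dimension at least $m$.
    This proves (2).
\end{proof}

\section{Proof of Theorem \ref{theorem:smooth}}
\label{section:smooth}

A general morphism from $\bA^{n+1}$ to an $n$-dimensional variety is expected to be singular in codimension two.
We therefore construct the morphism on a larger variety, and then find an open copy of $\bA^{n+1}$ which misses the singular locus.

For $r,k\geq0$, consider the product of a Danielewski surface and an affine space:
\[
    X_{r,k}=\{(x,y,z,w)\in\bA^3\times\bA^k:xy=z(z-1)\cdots(z-r)\}.
\]
It is a smooth flexible affine variety \cite[Theorem 0.2]{AKuZ} of dimension $k+2$, and $X_{0,k}\cong\bA^{k+2}$.
The divisor $\{x=0\}$ is the disjoint union of the divisors $D_i=\{x=0,\,z=i\}$ for $0\leq i\leq r$.
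The open set $U_i=\{x\neq0\}\cup D_i$ is isomorphic to $\bA^{k+2}$, with coordinates $(x,(z-i)/x,w)$.

Call an open embedding $X_{r',k}\to X_{r,k}$ \emph{admissible} if it maps $\{x=0\}$ into $\{x=0\}$.
Every automorphism which preserves $x$ is admissible.
In particular, for a polynomial $a(x,w)$, the substitution $z\mapsto z+xa(x,w)$ determines an admissible automorphism which preserves $x$ and $w$.
For $r\geq1$, another example is
\[
    \iota:X_{r-1,k}\to X_{r,k},\qquad(x,y,z,w)\mapsto(x(z-r),y,z,w).
\]
It is an isomorphism onto the complement of $\{y=0,\,z=r\}$, because the first coordinate of its inverse is $x/(z-r)=z(z-1)\cdots(z-r+1)/y$.
Note that the image of $\iota$ misses the set $\{x\neq0,\,z=r\}$.

\begin{lemma}
    \label{lemma:avoidance}
    Let $r\geq2k+2$, and let $\Sigma\subset X_{r,k}$ be a closed subset of codimension at least two which is disjoint from $\{x=0\}$.
    Then there is an admissible open embedding $X_{r-2k-2,k}\to X_{r,k}$ whose image misses $\Sigma$.
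\end{lemma}

\begin{proof}
    The assumptions on $\Sigma$ are preserved by taking preimages under admissible embeddings.
    We do this several times, always writing $\Sigma$ for the preimage, and argue by induction on $k$.

    Since $x$, $(z-r)/x$ and $w$ are coordinates on $\{x\neq0\}$, there is a linear form $a(x,w)$ such that $(z-r)/x+a$ is injective on $\Sigma$ if $k=0$, and is nonconstant on every $k$-dimensional component of $\Sigma$ if $k\geq1$.
    Move $\Sigma$ by $z\mapsto z+xa$ and take the preimage under $\iota$.
    The above function then becomes $1/x$.
    We may thus assume that $\Sigma\subset X_{r-1,k}$, and that $x$ is injective on $\Sigma$ if $k=0$ and nonconstant on every $k$-dimensional component if $k\geq1$.

    If $k=0$, choose a polynomial $a(x)$ with $z+xa(x)=r-1$ on the finite set $\Sigma$.
    The corresponding automorphism moves $\Sigma$ off the image of $\iota:X_{r-2,0}\to X_{r-1,0}$, as required.

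    Let $k\geq1$.
    Take a general vector $v=(v_0,\ldots,v_{k-1},1)\in\bC^{k+1}$ and move $\Sigma$ by the automorphism
    \[
        z\mapsto z-v_0xw_k,\qquad w_j\mapsto w_j-v_jw_k\quad(1\leq j<k).
    \]
    Let $\pi:X_{r-1,k}\to X_{r-1,k-1}$ forget $w_k$, and let $\Delta$ be the closure of $\pi(\Sigma)$.
    In each chart $U_i=\bA^1_x\times\bA^{k+1}$, this amounts to projecting the previous set $\Sigma$ linearly along $v$.
    We claim that
    \begin{enumerate}[(a)]
        \item $\Delta$ is disjoint from $\{x=0\}$;
        \item $\pi:\Sigma\to\Delta$ is an isomorphism over the complement of a closed subset $T\subset\Delta$ with $\dim T\leq k-1$.
    \end{enumerate}
    For (a), take the closure of the previous set $\Sigma$ in $\bA^1\times\bP^{k+1}\supset U_i$.
    Its fiber over $x=0$ has dimension at most $k-1$ and lies in the hyperplane at infinity $\bP^k$.
    Hence it does not contain $[v]$, and the same holds for all $x$ in a neighborhood of $0$.
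    Over this neighborhood, the projection along $v$ is finite on $\Sigma$, so it has closed image.
    Doing this for every $i$ proves (a).
    For (b), note that the $k$-dimensional components of $\Sigma$ dominate the $x$-line.
    The generic fiber of their union has codimension two in $\bA^{k+1}_{\bC(x)}$, so a general linear projection maps it birationally onto its image.
    A general constant direction will do, since $\bP^k(\bC)$ is dense in $\bP^k_{\bC(x)}$.
    Including in $T$ the closures of the images of the smaller components, we obtain (b).

    By (a) and (b), the induction hypothesis applies to $T\subset X_{r-1,k-1}$.
    It gives an admissible embedding $j:X_{r',k-1}\to X_{r-1,k-1}$ which misses $T$, where $r'=r-2k-1\geq1$.
    Take the preimage of $\Sigma$ under $j\times\id_{\bA^1}$.
    Then $\Sigma\subset X_{r',k}$ is the graph of a regular function on a closed subset of the affine variety $X_{r',k-1}$, and $x$ is invertible on this subset.
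    After adding to $w_k$ a suitable regular function on $X_{r',k-1}$, we have $w_k=(r'-z)/x$ on $\Sigma$.
    Now the automorphism $z\mapsto z+xw_k$ moves $\Sigma$ into $\{x\neq0,\,z=r'\}$, which is missed by $\iota:X_{r'-1,k}\to X_{r',k}$.
\end{proof}

To apply this lemma, we need a morphism which is already smooth along $\{x=0\}$.
We obtain one by a second induction.

\begin{theorem}
    \label{theorem:smoothing}
    A smooth variety $Y$ is of class $\sF$ if and only if there is a smooth surjective morphism $\bA^{\dim Y+1}\to Y$ with connected fibers.
\end{theorem}

\begin{proof}
    Such a morphism is an integral fibration, so only one implication needs proof.
    Let $H:\bA^M\to Y$ be an integral fibration.
    We may assume $n=\dim Y\geq1$, and we set $m=n+1$.

    In the setting of Section \ref{section:general}, let $X_0\subset X$ be a closed subvariety of dimension $d$.
    Then a general extension $\varphi$ has the following properties:
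    \begin{enumerate}[(i)]
        \item $\dim\bigl(\Sing(H\circ\varphi)\cap(X_0\setminus A)\bigr)\leq d-2$.
        \item If $d\leq n$, then $H\circ\varphi$ has finite fibers on $X_0\setminus A$.
    \end{enumerate}
    Indeed, $\Sing(H)$ has codimension at least two, and so does the set of $n\times(n+1)$ matrices of rank less than $n$.
    Thus (i) follows from \eqref{equation:jets} with $l=1$.
    The $m$-tuples of points of $\bA^M$ lying in a common fiber of $H$ form a set of codimension $n^2$.
    By \eqref{equation:jets}, the tuples in $(X_0\setminus A)^{(m)}$ lying in a common fiber of $H\circ\varphi$ form a set of dimension at most $md-n^2$.
    If $d\leq n$, this is less than $m$, which proves (ii).

    For $d=1,\ldots,n$, we construct $\varphi_d:\bA^m\to\bA^M$ such that $H\circ\varphi_d$ is smooth at every point of $\bA^d\times\{0\}$ and has finite fibers on $\bA^d\times\{0\}$.
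    For $d=1$, apply (i) and (ii) with $X=\bA^m$, $A=\emptyset$ and $X_0=\bA^1\times\{0\}$.

    Suppose that $2\leq d\leq m$ and that $\varphi_{d-1}$ has been constructed.
    Set
    \[
        X_0=X_{2d-2,d-2},\qquad X=X_0\times\bA^{m-d},
    \]
    and identify $X_0$ with $X_0\times\{0\}$.
    For each $i$, the pair $(U_i\times\bA^{m-d},D_i)$ is isomorphic to $(\bA^m,\bA^{d-1}\times\{0\})$.
    Let $A\subset X$ be defined by the square of the ideal of the disjoint union $\bigcup_iD_i$.
    Define $\varphi_0:A\to\bA^M$ by restricting $\varphi_{d-1}$ in each of these charts.
    Take a general extension $\varphi$ and set $g=H\circ\varphi$.
    Then $g$ is smooth at every point of $A$ and has finite fibers on $A$.
    By (i), Lemma \ref{lemma:avoidance} applies to $\Sigma=\Sing(g)\cap X_0$ and gives an open embedding
    \[
        j:\bA^d\cong X_{0,d-2}\to X_0\setminus\Sigma.
    \]
    If $d\leq n$, then $\varphi_d=\varphi\circ(j\times\id)$ has the required properties by (ii).

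    Finally, consider the case $d=m$.
    By Proposition \ref{proposition:slicing}, every fiber of $g:X\to Y$ is an irreducible curve which is not contained in $\Sigma$.
    Thus the restriction of $g$ to $V=X\setminus\Sigma$ is smooth and surjective with irreducible fibers.
    It remains to move the open set $j(\bA^m)\subset V$ so that it meets every fiber.

    Set $B=V\setminus j(\bA^m)$.
    Let $Z_1\subset V^{(m)}$ consist of the tuples contained in $B$, and let $Z_2\subset V^{(m)}$ consist of those contained in a fiber of $g$.
    Then $\dim Z_1\leq mn$ and $\dim Z_2=n+m$.
    By Theorem \ref{theorem:flexible}, the variety $V$ is flexible and has an automorphism $\alpha$ with
    \[
        \dim(\alpha(Z_1)\cap Z_2)\leq mn+(n+m)-m^2=n<m.
    \]
    Hence $\alpha(B)$ contains no fiber of $g|_V$.
    The morphism $g\circ\alpha\circ j:\bA^m\to Y$ is therefore smooth, and each of its fibers is a nonempty open subset of an irreducible curve.
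\end{proof}

\begin{corollary}
    \label{corollary:blowup}
    The class $\sF$ is closed under blowups along smooth centers.
\end{corollary}

\begin{proof}
    Let $Y$ be of class $\sF$.
    We may assume that the center $Z$ is irreducible of codimension at least two.
    Take a smooth integral fibration $f:\bA^m\to Y$ by Theorem \ref{theorem:smoothing}.
    Then $f^{-1}(Z)$ is smooth and irreducible.
    The morphism $\Bl_{f^{-1}(Z)}\bA^m\to\Bl_ZY$ is a base change of $f$, so it is an integral fibration.
    Its source is of class $\sF$ by Corollary \ref{corollary:examples} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:smooth}]
    Let $Y$ be obtained from the locally flexible variety $Y_0$.
    The universal cover $\widetilde Y_0\to Y_0$ is finite by Theorem \ref{theorem:elliptic}.
    Since $\bG_a$-actions lift to finite \'etale covers, $\widetilde Y_0$ is locally flexible.
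    The two operations in the statement do not change the fundamental group, so the universal cover $\widetilde Y$ of $Y$ is obtained from $\widetilde Y_0$ by operations of the same kinds.
    By Corollaries \ref{corollary:examples} and \ref{corollary:blowup}, it is of class $\sF$.
    Apply Theorem \ref{theorem:smoothing} to $\widetilde Y$ and compose with the covering $\widetilde Y\to Y$.
\end{proof}

\section{Proof of Theorem \ref{theorem:connected}}
\label{section:connected}

We first connect the fibers by passing to a proper morphism, whose source turns out to be of class $\sF$.
We then lower the dimension while retaining points where the components of the fibers meet.
For the second step we use the following lemma.

\begin{lemma}
    \label{lemma:constructible}
    Let $\Gamma\subset\bA^M$ be a constructible set of dimension less than $n$.
    Then there are a closed subset $A\subset\bA^{n+1}$ and an injective morphism $A\to\bA^M$ with image $\Gamma$.
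\end{lemma}

\begin{proof}
    We construct $A$ as a disjoint union of closed pieces, starting from the empty set.
    Let $A'$ be the union of the pieces constructed so far, and let $\pi:\bA^{n+1}\to\bA^n$ be the projection.
    Since $\dim A'<n$, the closure of $\pi(A')$ is a proper subset of $\bA^n$.

    In the part of $\Gamma$ not yet covered, take a locally closed subvariety $\Gamma'$ which is dense in a component of the closure of that part.
    It is birational to a closed subvariety $G\subset\bA^n$, and after a translation $G$ is not contained in the closure of $\pi(A')$.
    Choose a polynomial $g$ vanishing on $\pi(A')$ such that $G\cap\{g\neq0\}$ is isomorphic to a dense open subset of $\Gamma'$.
    Then
    \[
        \{(u,t)\in G\times\bA^1:tg(u)=1\}
    \]
    is closed in $\bA^{n+1}$, disjoint from $A'$ and isomorphic to this open subset.
    We add it as a new piece.
    The closure of the uncovered part becomes strictly smaller, so the process terminates.
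\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:connected}]
    By Theorem \ref{theorem:elliptic}, we may replace $Y$ by its universal cover.
    Thus let $Y$ be simply connected of dimension $n\geq1$, and take $h:\bA^N\to Y$ as in Lemma \ref{lemma:general-fiber}.

    Choose a completion $\overline Y$ of $Y$.
    By Hironaka's elimination of indeterminacy \cite{Hironaka}, $h$ extends to a morphism $\bar h:\overline X\to\overline Y$, where $\overline X$ is obtained from $\bP^N$ by blowups along smooth centers lying over $\bP^N\setminus\bA^N$.
    Set $X=\bar h^{-1}(Y)$.
    The morphism $X\to Y$ is proper, $Y$ is normal, and $\bC(Y)$ is algebraically closed in $\bC(X)$.
    By Zariski's connectedness theorem, all fibers of $X\to Y$ are connected.

    The variety $\overline X$ is of class $\sF$ by Corollaries \ref{corollary:examples} (1) and \ref{corollary:blowup}.
    Since $\bA^N\subset X\subset\overline X$, Lemma \ref{lemma:boundary} gives an integral fibration $\psi:\bA^M\to X$.
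    Set $H=\bar h\circ\psi:\bA^M\to Y$.
    Then every fiber of $H$ is connected, and the general fiber is irreducible.
    Moreover, no fiber is contained in $\Sing(H)$, because both $h$ and $\psi$ map their smooth loci onto their targets.

    The reducible fibers of $H$ lie over a closed subset $Y_1\subsetneq Y$.
    Consider the nonempty intersections $W\cap W'$, where $W$ and $W'$ are distinct irreducible components of the same fiber.
    They form finitely many algebraic families with parameter spaces quasi-finite over $Y_1$.
    Each family has a quasi-finite multisection over a dense open subset of its parameter space.
    By Noetherian induction, we obtain a constructible set $\Gamma\subset H^{-1}(Y_1)$ which meets all these intersections and on which $H$ has finite fibers.
    In particular, $\dim\Gamma<n$.

    Let $A\subset\bA^{n+1}$ and $\varphi_0:A\to\bA^M$ be given by Lemma \ref{lemma:constructible}.
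    Then $H\circ\varphi_0$ has finite fibers.
    Take a general extension $\varphi:\bA^{n+1}\to\bA^M$ and set $f=H\circ\varphi$.
    For $y\in Y$, let $W_1,\ldots,W_l$ be the irreducible components of $H^{-1}(y)$, so that
    \[
        f^{-1}(y)=\varphi^{-1}(W_1)\cup\cdots\cup\varphi^{-1}(W_l).
    \]
    Each $\varphi^{-1}(W_i)$ is irreducible by Proposition \ref{proposition:slicing} (1).
    Since the image of $\varphi$ contains $\Gamma$, the sets $\varphi^{-1}(W_i)$ and $\varphi^{-1}(W_j)$ meet whenever $W_i$ and $W_j$ do.
    As $H^{-1}(y)$ is connected, so is $f^{-1}(y)$.
    Finally, some $W_i$ is not contained in $\Sing(H)$, and hence $f^{-1}(y)\not\subset\Sing(f)$ by Proposition \ref{proposition:slicing} (2).
\end{proof}

\begin{remark}
    \label{remark:open}
    We have not shown that the morphism in Theorem \ref{theorem:connected} can be chosen smooth, or even flat, for an arbitrary smooth subelliptic variety.
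    By Theorem \ref{theorem:smoothing}, it can be chosen smooth if and only if the universal cover is of class $\sF$.
    The difficulty is that a spray may contract a divisor disjoint from its zero section, whereas Lemma \ref{lemma:boundary} removes only divisors at infinity.
    A positive answer would imply that the complement of any closed subset of codimension at least two in a smooth projective rational variety is dominated by an affine space.
    We do not know whether this is true.
\end{remark}

\end{document}
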